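\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{concl}[defn]{Conclusion}
\newtheorem{conv}[defn]{Convention}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{obs}[defn]{Observation}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{thm-lit}{Theorem}
\expandafter\def\csname thethm-lit\endcsname{\Alph{thm-lit}}

\newcommand{\vp}{\varphi}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\de}{\mathcal{D}}
\newcommand{\sh}{\mathcal{S}}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\begin{document}

\title{Types and cuts in a regular ultrapower: \\ a characterization of $SOP_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
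We construct in ZFC a regular ultrafilter $\de$ on a set $I$ and a family $\mathcal{F}$ of $|I|$ functions from $I$ to $\omega$ with the following property. For every structure $M$ with universe $\omega$ in a countable language, $\mathcal{F}/\de$ is an elementary substructure of $M^I/\de$, and the ultrapower realizes all types over this substructure if and only if $\operatorname{Th}(M)$ does not have $SOP_3$. We also prove a simultaneous omitting types theorem. Over a Skolemized model of regular uncountable size $\lambda$, all types of all $NSOP_3$ reducts can be realized at once while $\lambda$ prescribed undefinable symmetric cuts stay unfilled. These are relative versions of the conjecture that $SOP_3$ characterizes maximality in Keisler's order. The conjecture itself is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

Keisler's order \cite{keisler} compares countable theories by asking which regular ultrafilters saturate their ultrapowers. Theories with $SOP_3$ are maximal \cite{Sh500}. Malliaris \cite{mm-edge} showed that $SOP_3$ amounts to the compatible order property in a characteristic sequence, that is, to instances of a formula which intersect in the way that intervals do. Realizing types in such a theory therefore fills cuts in a linear order. The question behind this article is whether any weaker theory can have that effect.

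Malliaris and Shelah \cite{MiSh998} proved that $SOP_2$ implies maximality and conjectured the converse. By theorems of Mutchnik \cite{mutchnik} and Chernikov \cite{chernikov}, $SOP_1$, $SOP_2$ and $SOP_3$ are now known to agree for theories. The closest earlier evidence for the conjecture concerns the interpretability order $\trianglelefteq^*$. D\v{z}amonja and Shelah \cite{DzSh}, together with Shelah and Usvyatsov \cite{ShUs}, showed under instances of GCH that theories without $SOP_2$ are not $\trianglelefteq^*$-maximal; see also \cite{MiSh1051}. That construction realizes types one after another while keeping a branch of a tree unbounded. Removing GCH is posed as a problem in \cite{MiSh1124}.

Our main theorem uses no cardinal arithmetic and takes place in a regular ultrapower. One ultrafilter and one set of parameters serve for all countable theories.

\begin{theorem} \label{main}
Let $\lambda = (2^{\aleph_0})^{++}$. There are a regular ultrafilter $\de$ on a set $I$ of size $\lambda$, and a family $\mathcal{F} \subseteq \omega^I$ of size $\lambda$, such that for every structure $M$ with universe $\omega$ in a countable language:
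\begin{enumerate}
\item $\mathcal{F}/\de$ is an elementary substructure of $M^I/\de$;
\item $M^I/\de$ realizes every type over $\mathcal{F}/\de$ if and only if $\operatorname{Th}(M)$ is $NSOP_3$.
\end{enumerate}
\end{theorem}

This falls short of the conjecture, which requires realizing types over every set of size $\lambda$ in the ultrapower. Nor do we remove GCH from the characterization of $\trianglelefteq^*$-maximality. Remark \ref{limits} says where the method stops.

Section \ref{section:two-lemmas} proves two facts about amalgamation over a small submodel. Two copies of an interval around an undefinable cut can be separated by a coheir. By contrast, two copies of a type in an $NSOP_3$ reduct stay compatible under every coheir, once the submodel is sufficiently closed.

In Section \ref{section:grids} we use these facts at finitely many levels at once. A counting argument then gives the simultaneous omitting types theorem, Theorem \ref{omitting}. It follows the plan of \cite{DzSh}, but realizes all types over the given model, of which there may be $2^\lambda$, in one extension.

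In Section \ref{section:ultrapowers} we take a model of size $\sigma^+$ apart into a tree of submodels, in $\sigma$ different ways, and reassemble each tree by coheirs. The resulting maps are the coordinates of an embedding into an ultrapower, Theorem \ref{embedding}. Section \ref{section:detecting} treats theories with $SOP_3$ and deduces Theorem \ref{main}.

The amalgams are modeled on the spread out trees of Kaplan and Ramsey \cite{KR}. That submodels of $\sigma^+$ with the same trace on $\sigma$ meet in initial segments is a standard fact. Embeddings into reduced powers are built from coherent families of small sets in Kennedy and Shelah \cite{KeSh}.

\section{Preliminaries} \label{section:prelim}

\begin{conv} \label{notation} \emph{(Conventions)}
\begin{enumerate}
\item $N$ is an $L$-structure with Skolem functions, and $\mon \succ N$ is a monster model. Variables and parameters may be finite tuples.
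\item A \emph{part} $P$ of $N$ is given by an infinite $\emptyset$-definable subset of $N$ and countably many $\emptyset$-definable relations on it. For $X \subseteq \mon$, $P(X)$ is the set of elements of $X$ satisfying the formula which defines the domain. Thus $R \prec N$ implies $P(R) \prec P(N)$.
\item A \emph{tame type} is a complete type $p(x)$ over $P(N)$, in the language of $P$, where $P$ is a part whose theory is $NSOP_3$. We write $p \rs R$ for its restriction to $P(R)$.
\item Let $\lambda$ be regular and uncountable. A \emph{$\lambda$-cut} is a partition $A < B$ of an $\emptyset$-definable linear order in $N$, together with a strictly increasing sequence $\langle a_\alpha : \alpha < \lambda \rangle$ cofinal in $A$ and a strictly decreasing sequence $\langle b_\alpha : \alpha < \lambda \rangle$ coinitial in $B$. It is \emph{undefinable} if $A$ is not definable with parameters in $N$.
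\item For such a cut, $J_\alpha = [a_\alpha, b_\alpha]$. For a map $h$, $h(J_\alpha)$ denotes the interval $[h(a_\alpha), h(b_\alpha)]$. An element of an elementary extension \emph{fills} the cut if it lies in every $J_\alpha$. No element of $N$ does so.
\end{enumerate}
\end{conv}

\begin{defn} \emph{(Shelah \cite{Sh500})}
A theory has $SOP_3$ if for some formula $\theta(x,y)$ there is a sequence $\langle d_i : i < \omega \rangle$ with $\theta(d_i,d_j)$ for all $i<j$, while $\theta(x,y) \land \theta(y,z) \land \theta(z,x)$ is inconsistent. Otherwise it is $NSOP_3$.
\end{defn}

\begin{thm-lit} \label{collapse} \emph{(Mutchnik \cite{mutchnik}, Chernikov \cite{chernikov})}
Every $NSOP_3$ theory is $NSOP_1$.
\end{thm-lit}

We use $NSOP_1$ only through Kim-independence. A formula $\vp(x,b)$ \emph{Kim-divides} over a model $M$ if $\{ \vp(x,b_i) : i<\omega \}$ is inconsistent for a Morley sequence $\langle b_i \rangle$ of some global $M$-invariant extension of $\tp(b/M)$. Write $c \ind_M X$ if no formula of $\tp(c/MX)$ Kim-divides over $M$. This holds, in particular, when $\tp(c/MX)$ is finitely satisfiable in $M$.

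\begin{thm-lit} \label{kim} Let $T$ be countable and $NSOP_1$, and let $M \models T$.
\begin{enumerate}
\item \emph{(Kim's lemma \cite{KR})} If $\vp(x,b)$ Kim-divides over $M$, then every global $M$-invariant extension of $\tp(b/M)$ witnesses this.
\item \emph{(Independence theorem \cite{KR})} If $c' \equiv_M c''$, $c' \ind_M X'$, $c'' \ind_M X''$ and $X'' \ind_M X'$, then there is $c$ with $c \equiv_{MX'} c'$, $c \equiv_{MX''} c''$ and $c \ind_M X'X''$.
\item \emph{(Transitivity \cite{KR2})} If $M \prec M'$, $c \ind_M M'$ and $c \ind_{M'} X$, then $c \ind_M M'X$.
\item \emph{(Local character \cite{KRS})} For $p \in S(M)$, the set of countable $M_0 \prec M$ over which $p$ does not Kim-divide contains a club of $[M]^{\aleph_0}$.
\end{enumerate}
\end{thm-lit}

When a tame type with part $P$ is under discussion, $c \ind_R X$ will mean $c \ind_{P(R)} P(X)$, computed in the theory of $P$. If $R \prec \mon$ and the $L$-type of $X''$ over $RX'$ is finitely satisfiable in $R$, then the $P$-type of $P(X'')$ over $P(RX')$ is finitely satisfiable in $P(R)$. So finite satisfiability in the full language supplies the last hypothesis of Theorem \ref{kim}(2) for all parts at once.

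\begin{thm-lit} \label{good} \emph{(Keisler, Kunen; see \cite{CK}, \S 6.1)}
For every infinite $\lambda$ there is a regular ultrafilter $\mathcal{G}$ on $\lambda$ such that $M^\lambda/\mathcal{G}$ is $\lambda^+$-saturated for every structure $M$ in a language of size at most $\lambda$.
\end{thm-lit}

\section{Two kinds of amalgamation} \label{section:two-lemmas}

We first extend local character to uncountable bases.

\begin{lemma} \label{bases}
For every tame type $p$, with part $P$, there is a function $F_p : P(N)^{<\omega} \rightarrow P(N)$ such that, if $R \prec N$ and $P(R)$ is closed under $F_p$, then $p$ does not Kim-divide over $P(R)$.
\end{lemma}

\begin{proof}
Work in the theory of $P$. Every club of countable subsets of a set contains all countably infinite subsets closed under some finitary function. So by Theorems \ref{collapse} and \ref{kim}(4) we may choose $F_p$ so that each countably infinite $F_p$-closed set is an elementary submodel over which $p$ does not Kim-divide.

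Suppose that $M = P(R)$ is $F_p$-closed and that $\vp(x,b) \in p$ Kim-divides over $M$. By Kim's lemma this is witnessed by a Morley sequence $\langle b_i : i<\omega \rangle$ of a global type finitely satisfiable in $M$. By closing off in $\omega$ steps, find a countably infinite $F_p$-closed $M_0 \subseteq M$ such that each $\tp(b_i/M_0 b_{<i})$ is finitely satisfiable in $M_0$.

Extend the sequence $M_0$-indiscernibly by a term $b_\omega$. Then $\tp(b_\omega/M_0 b_{<\omega})$ is finitely satisfiable in $M_0$, so it has a global extension $q$ with the same property. The sequence $\langle b_i \rangle$ is a Morley sequence of $q$ over $M_0$. Thus $\vp(x,b)$ Kim-divides over $M_0$, a contradiction.
\end{proof}

Fix these functions, and call $R \prec N$ \emph{$p$-closed} if $P(R)$ is closed under $F_p$. Since $N$ has Skolem functions, intersections of $p$-closed submodels are $p$-closed.

\begin{lemma} \label{separate}
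Let $(A,B)$ be an undefinable $\lambda$-cut of $N$. Suppose that $(R, A \cap R) \prec (N,A)$ and $J_\alpha \cap R = \emptyset$. Let $X, Y \subseteq \mon$ be small, and suppose $X$ contains a pair $(a,b) \equiv_R (a_\alpha, b_\alpha)$. Then there is $\pi \in \operatorname{Aut}(\mon/R)$ such that:
\begin{enumerate}
\item $\tp(\pi X/RY)$ is finitely satisfiable in $R$;
\item $[\pi a, \pi b]$ is disjoint from $[u,v]$ whenever $u,v \in Y$ and $A \cap R < u \leq v < B \cap R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that each $\psi(y,z) \in \tp(a_\alpha b_\alpha/R)$ has a solution in $(A \cap R)^2 \cup (B \cap R)^2$. We may assume that $\psi$ implies $y<z$. If the claim fails, every solution in $R$ has its first coordinate in $A$. On the other hand, each $c \in A \cap R$ is below $a_\alpha$, so by elementarity it is below the first coordinate of a solution in $R$. Hence
\[ \exists y z\, (\psi(y,z) \land x < y) \]
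defines $A \cap R$ in $R$. It then defines $A$ in $N$, contrary to undefinability.

By the claim there is an ultrafilter $\mathcal{U}$ on $R^2$ which contains $\psi(R)$ for all such $\psi$, and which contains either $(A \cap R)^2$ or $(B \cap R)^2$. Let $q$ be its average type over $RY$, in the variables corresponding to $a,b$.

The partial type $q \cup \tp(X/R)$ is finitely satisfiable in $R$. Indeed, given a formula of $\tp(X/R)$, quantifying out the other variables gives a formula of $q$, and $R$ is a model. Extend this partial type to a complete type over $RY$ finitely satisfiable in $R$, and let $\pi X$ realize it. For $u,v$ as in (2), we get $\pi b < u$ if $(A \cap R)^2 \in \mathcal{U}$, and $v < \pi a$ otherwise.
\end{proof}

\section{Realizing all tame types at once} \label{section:grids}

\begin{theorem} \label{omitting}
Let $\lambda$ be regular and uncountable, $|L| < \lambda$ and $|N| = \lambda$. Given at most $\lambda$ undefinable $\lambda$-cuts of $N$, there is $N' \succ N$ which realizes every tame type over $N$ and fills none of these cuts.
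\end{theorem}

\begin{proof}
\emph{Step 1: The type to be realized.}
Write $N$ as the union of a continuous elementary chain $\langle N_\delta : \delta < \lambda \rangle$ of models of size less than $\lambda$. For each tame $p$, let $C_p$ be the club of those $\delta$ for which $N_\delta$ is $p$-closed.

Assign pairwise disjoint stationary subsets of $\lambda$ to the cuts. After intersecting each with a club, we may assume that for $\delta$ in the set assigned to $(A,B)$,
\[ (N_\delta, A \cap N_\delta) \prec (N,A) \quad \text{and} \quad J_\delta \cap N_\delta = \emptyset. \]
For the rest of this proof, $J_\delta$ means the $\delta$th interval of the cut to which $\delta$ is assigned. Let $\Lambda$ be the union of the stationary sets. By intersecting with one more club, arrange that the endpoints of $J_\delta$ lie in $N_{\delta'}$ whenever $\delta < \delta'$ are in $\Lambda$.

Take a variable $x_p$ for each tame $p$. Let $\Sigma$ consist of all the types $p(x_p)$ and all the \emph{requirements}
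\[ t(x_{p_1}, \dots, x_{p_m}, d) \notin J_\delta, \]
where $t$ is a term, $\delta \in \Lambda \cap C_{p_1} \cap \dots \cap C_{p_m}$ and $d \in N_\delta$. We call $\delta$ the \emph{level} of the requirement.

If $\Sigma$ is consistent, let $N'$ be the Skolem hull of $N$ and a realization. For each element of $N'$ and each of the cuts, stationarity gives a requirement saying that the element does not fill the cut. So it suffices to satisfy a finite part of $\Sigma$. Let $\delta_1 < \dots < \delta_k$ be the levels of its requirements, and let $r$ exceed the number of these requirements. Put $\delta_{k+1} = \lambda$ and $N_\lambda = N$.

\medskip
\noindent\emph{Step 2: A grid of copies of $N$.}
For $0 \leq j \leq k$, let $G_j$ be the set of sequences $n = (n_{j+1}, \dots, n_k)$ with entries in $\{1, \dots, r\}$. By downward induction on $j$ we define elementary embeddings $f_n : N \rightarrow \mon$, for $n \in G_j$, each the identity on $N_{\delta_{j+1}}$. For $j=k$ take the inclusion.

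Suppose they are defined for some $j \geq 1$, and put $X = \bigcup_{n \in G_j} f_n(N)$. All these $f_n$ fix the endpoints of $J_{\delta_j}$. By Lemma \ref{separate}, choose $\pi_1, \dots, \pi_r \in \operatorname{Aut}(\mon/N_{\delta_j})$ successively so that the type of $\pi_i X$ over the earlier copies is finitely satisfiable in $N_{\delta_j}$, and so that the intervals $\pi_i(J_{\delta_j})$ are pairwise disjoint. Set $f_{(i,n)} = \pi_i \circ f_n$.

At the end we have:
\begin{itemize}
\item[$(*)$] if distinct $n,n' \in G_0$ differ only in coordinate $j$, then $f_n$ and $f_{n'}$ agree on $N_{\delta_j}$, and $f_n(J_{\delta_j}) \cap f_{n'}(J_{\delta_j}) = \emptyset$.
\end{itemize}

\medskip
\noindent\emph{Step 3: Realizing types along the grid.}
Fix a tame $p$. A \emph{$p$-fiber} of $G_j$ is a subset obtained by fixing the values of exactly those coordinates $l$ for which $\delta_l \notin C_p$. We show by downward induction on $j$ that for each $p$-fiber $Z \subseteq G_j$ there is $c$ realizing $\bigcup_{n \in Z} f_n(p)$ such that
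\[ c \ind_{N_\delta} \bigcup_{n \in Z} f_n(N) \quad \text{for all } \delta \in C_p \text{ with } \delta < \delta_{j+1}. \]
For $j=k$, any realization of $p$ works, by Lemma \ref{bases}.

Suppose that $c$ works for $Z \subseteq G_j$, and let $\pi_1, \dots, \pi_r$ be as in Step 2. If $\delta_j \notin C_p$, the corresponding fibers of $G_{j-1}$ are the sets $\{i\} \times Z$, and $\pi_i c$ works for the $i$th.

If $\delta_j \in C_p$, the corresponding fiber is $\{1, \dots, r\} \times Z$. The tuples $\pi_i c$ have the same type over $N_{\delta_j}$, and each is Kim-independent over $N_{\delta_j}$ from its own copy of $\bigcup_{n \in Z} f_n(N)$. Applying the independence theorem $r-1$ times gives a common realization $c'$, Kim-independent over $N_{\delta_j}$ from the union of the copies. Since $c'$ realizes $p \rs N_{\delta_j}$, we have $c' \ind_{N_\delta} N_{\delta_j}$ for $\delta \in C_p \cap \delta_j$. Transitivity completes the induction.

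\medskip
\noindent\emph{Step 4: Counting.}
Choose one such realization for each $p$-fiber of $G_0$, and let $c_{p,n}$ be the one chosen for the fiber containing $n$. Then $c_{p,n}$ realizes $f_n(p)$, and it does not depend on $n_j$ when $\delta_j \in C_p$.

Consider a requirement of level $\delta_j$. As $n$ runs along a line in direction $j$, the element
\[ t(c_{p_1,n}, \dots, c_{p_m,n}, f_n(d)) \]
is constant, while the intervals $f_n(J_{\delta_j})$ are pairwise disjoint, by $(*)$. So the copy of the requirement under $f_n$ fails for at most a fraction $1/r$ of the $n \in G_0$. There are fewer than $r$ requirements, so some $n$ satisfies all of them. An automorphism extending $f_n^{-1}$ carries the $c_{p,n}$ to a solution of the given finite part of $\Sigma$.
\end{proof}

\section{Trees of submodels and ultrapowers} \label{section:ultrapowers}

Throughout this section $\sigma$ is regular and uncountable, and $\lambda = \sigma^+$. Fix an ultrafilter $\mathcal{W}$ on $\sigma$ extending the club filter, and an ultrafilter $\mathcal{G}$ on $\lambda$ as in Theorem \ref{good}. On $I = \sigma \times \lambda$ define
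\[ \de = \{ X \subseteq I : \{ \gamma : \{ i : (\gamma,i) \in X \} \in \mathcal{G} \} \in \mathcal{W} \}. \]
A regularizing family for $\mathcal{G}$ pulls back to one for $\de$, so $\de$ is regular. For every structure $M$ we identify $M^I/\de$ with $(M^\lambda/\mathcal{G})^\sigma/\mathcal{W}$.

\begin{theorem} \label{embedding}
Suppose that $|L| < \sigma$, $|N| = \lambda$, and $(A,B)$ is an undefinable $\lambda$-cut of $N$. For every $M \equiv N$ there is an elementary embedding $H : N \rightarrow M^I/\de$ such that:
\begin{enumerate}
\item $H(p)$ is realized in $M^I/\de$ for every tame type $p$;
\item no element of $M^I/\de$ lies in all the intervals $H(J_\alpha)$.
\end{enumerate}
\end{theorem}

An ultrapower contains much more than the Skolem hull of the realizations we choose, so Theorem \ref{omitting} does not give (2). We obtain it by spreading the intervals apart in every coordinate.

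Assume that the universe of $N$ is $\lambda$. For $\sigma \leq \alpha < \lambda$ fix a bijection $e_\alpha : \sigma \rightarrow \alpha$. Expand $N$ by the ordering of the ordinals, a constant for $\sigma$, the function $(\alpha,\xi) \mapsto e_\alpha(\xi)$, a predicate for $A$, and the functions $\alpha \mapsto a_\alpha$ and $\alpha \mapsto b_\alpha$. Let $\mathfrak{A}$ be a Skolemization of this expansion. Its language has size less than $\sigma$. Elementary \emph{maps} are still taken in the language $L$.

\begin{defn}
For $\gamma < \sigma$, a \emph{$\gamma$-sheet} is an elementary substructure $S \prec \mathfrak{A}$ with $S \cap \sigma = \gamma$.
\end{defn}

\begin{obs} \label{sheets} Let $S, S'$ be $\gamma$-sheets.
\begin{enumerate}
\item If $\alpha \in S$ and $\alpha \geq \sigma$, then $S \cap \alpha = e_\alpha[\gamma]$.
\item $S \cap S'$ is a $\gamma$-sheet, and as a set of ordinals it is an initial segment of both $S$ and $S'$.
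\item If $\alpha$ is greater than every ordinal in $S$, then $J_\alpha \cap S = \emptyset$.
\item For each finite $w \subseteq \lambda$ there are club many $\gamma < \sigma$ such that $w$ is contained in a $\gamma$-sheet. Given a tame type $p$, the sheet may also be required to be $p$-closed.
\end{enumerate}
\end{obs}

\begin{proof}
(1) holds because $S$ is closed under $e_\alpha$ and its inverse. (2) follows from (1) and the presence of Skolem functions.

For (3), every $c \in N$ lies outside some $J_\xi$. If $c \in S$, then such a $\xi$ can be found in $S$, and $J_\alpha \subseteq J_\xi$.

For (4), close $w \cup \gamma$ under the functions of $\mathfrak{A}$, and under $F_p$ if required. As $\gamma$ varies, these closures form a continuous chain of sets of size less than $\sigma$. So for club many $\gamma$ the closure meets $\sigma$ exactly in $\gamma$.
\end{proof}

For a family $\sh$ of sheets and a tame type $p$, write $\sh_p$ for the set of $p$-closed members of $\sh$. In the next lemma, a single map $h$ serves for all $p$.

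\begin{lemma} \label{amalgam}
Let $\sh$ be a finite nonempty family of $\gamma$-sheets. There is a map $h : \bigcup \sh \rightarrow \mon$ such that:
\begin{enumerate}
\item $h \rs S$ is elementary for each $S \in \sh$;
\item if $S,S' \in \sh$, $\alpha \in S \setminus S'$ and $\beta \in S' \setminus S$, then $h(J_\alpha) \cap h(J_\beta) = \emptyset$;
\item for each tame $p$ with $\sh_p \neq \emptyset$, there is $c$ realizing $\bigcup_{S \in \sh_p} h(p \rs S)$ such that
\[ c \ind_{h(\bigcap \sh_p)} h\big(\textstyle\bigcup \sh_p\big). \]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\sh|$. For a single sheet, take the inclusion.

Suppose $|\sh| \geq 2$, and let $R = \bigcap \sh$. For $S \in \sh$ let $\mu(S) = \min(S \setminus R)$, or $\infty$ if $S = R$. The function $\mu$ is not constant: a constant ordinal value would belong to $R$, and at most one member of $\sh$ equals $R$. Choose an ordinal value $\alpha_0$ of $\mu$, and put
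\[ \sh'' = \{ S \in \sh : \mu(S) = \alpha_0 \}, \qquad \sh' = \sh \setminus \sh''. \]
By Observation \ref{sheets}(2), $S' \cap S'' = R$ for all $S' \in \sh'$ and $S'' \in \sh''$.

Let $h'$ and $h''$ be given by induction for these two families. After composing with automorphisms, we may assume that both are the identity on $R$. Every $\beta \in \bigcup \sh \setminus R$ is greater than all ordinals in $R$, so $J_\beta \cap R = \emptyset$ by Observation \ref{sheets}(3). In particular,
\[ A \cap R < h'(a_\beta) < h'(b_\beta) < B \cap R \quad \text{for } \beta \in \textstyle\bigcup \sh' \setminus R. \]
Apply Lemma \ref{separate} with $X$ the range of $h''$, $Y$ the range of $h'$, and $(a,b) = (h''(a_{\alpha_0}), h''(b_{\alpha_0}))$. Let $h = h' \cup (\pi \circ h'')$. This is well defined and satisfies (1).

For (2), the only new case is $\alpha \in S'' \setminus R$ and $\beta \in S' \setminus R$, with $S'' \in \sh''$ and $S' \in \sh'$. Here $\alpha \geq \alpha_0$ and both belong to $S''$, so $h(J_\alpha) \subseteq h(J_{\alpha_0})$. The latter interval is disjoint from $h(J_\beta)$ by the choice of $\pi$.

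For (3), the inductive hypothesis suffices unless both $\sh'_p$ and $\sh''_p$ are nonempty. In that case $R$ is the intersection of two $p$-closed sheets, so $R$ is $p$-closed and $R = \bigcap \sh_p$. Let $R' = \bigcap \sh'_p$, and let $c'$ witness (3) for $\sh'$. Since $c'$ realizes $h(p \rs R')$, Lemma \ref{bases} gives $c' \ind_R h(R')$. By transitivity,
\[ c' \ind_R h\big(\textstyle\bigcup \sh'_p\big). \]
Likewise there is $c''$ realizing $\bigcup_{S \in \sh''_p} h(p \rs S)$ with $c'' \ind_R h(\bigcup \sh''_p)$. Both $c'$ and $c''$ realize $p \rs R$. The type of $h(\bigcup \sh''_p)$ over $h(\bigcup \sh'_p)$ is finitely satisfiable in $R$, so the independence theorem gives the required $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
Let $M^* = M^\lambda/\mathcal{G}$. For $\gamma < \sigma$, consider the following conditions on a map $h_\gamma : \lambda \rightarrow M^*$.
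\begin{enumerate}
\item[(a)] It is elementary on every $\gamma$-sheet.
\item[(b)] If $S,S'$ are $\gamma$-sheets, $\alpha \in S \setminus S'$ and $\beta \in S' \setminus S$, then $h_\gamma(J_\alpha) \cap h_\gamma(J_\beta) = \emptyset$.
\item[(c)] For every tame $p$, the following set is finitely satisfiable:
\[ p_\gamma = \bigcup \{ h_\gamma(p \rs S) : S \text{ is a $p$-closed $\gamma$-sheet} \}. \]
\end{enumerate}
These conditions form a set of $L$-formulas in $\lambda$ variables, which stand for the values of $h_\gamma$. In (c), each finite conjunction contributes one existential formula. A finite subset involves only finitely many sheets, so it is consistent by Lemma \ref{amalgam}. As $M^*$ is $\lambda^+$-saturated, such an $h_\gamma$ exists. Define
\[ H(\alpha) = \langle h_\gamma(\alpha) : \gamma < \sigma \rangle / \mathcal{W}. \]
By (a), Observation \ref{sheets}(4) and \L o\'s's theorem, $H$ is elementary.

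For (1), let $c_\gamma \in M^*$ realize $p_\gamma$, using saturation again. The parameters of any formula $\vp(x,d) \in p$ lie in a $p$-closed $\gamma$-sheet for club many $\gamma$. For those $\gamma$ we have $\vp(c_\gamma, h_\gamma(d))$. Hence $\langle c_\gamma \rangle/\mathcal{W}$ realizes $H(p)$.

For (2), suppose that $\langle c_\gamma \rangle/\mathcal{W}$ lies in every $H(J_\alpha)$. For each $\alpha < \lambda$ choose $\gamma(\alpha) < \sigma$ such that $\alpha$ belongs to a $\gamma(\alpha)$-sheet and $c_{\gamma(\alpha)} \in h_{\gamma(\alpha)}(J_\alpha)$. Since $\lambda = \sigma^+$, this function has a constant value $\gamma$ on a set $Z$ of size $\lambda$.

Choose $\beta \in Z$ with $|Z \cap \beta| = \sigma$, and then choose $\alpha \in (Z \cap \beta) \setminus e_\beta[\gamma]$. By Observation \ref{sheets}(1), no $\gamma$-sheet contains both $\alpha$ and $\beta$. Each belongs to some $\gamma$-sheet, so (b) says that $h_\gamma(J_\alpha)$ and $h_\gamma(J_\beta)$ are disjoint. But both contain $c_\gamma$, a contradiction.
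\end{proof}

\section{Detecting $SOP_3$} \label{section:detecting}

In this section $\Omega$ is an expansion of $(\omega,<)$ with Skolem functions.

\begin{obs} \label{cuts-exist}
If $\lambda$ is regular, uncountable, and at least the size of the language, then there is $N \succ \Omega$ of size $\lambda$ with an undefinable $\lambda$-cut in the order $<$.
\end{obs}

\begin{proof}
Build a continuous elementary chain $\langle N_\alpha : \alpha < \lambda \rangle$ of models of size at most $\lambda$, starting from $\Omega$. In $N_{\alpha+1}$ choose an infinite interval $J_\alpha = [a_\alpha,b_\alpha]$ which is strictly inside all earlier intervals and contains no element of $N_\alpha$. Compactness allows this, since an infinite interval has arbitrarily long finite subintervals avoiding any given finite set.

No element of the union $N$ lies in all the $J_\alpha$, so they determine a $\lambda$-cut. Its upper side has no least element, whereas every nonempty definable subset of $N$ has one.
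\end{proof}

The next observation is the familiar use of $SOP_3$ to code intervals, as in \cite{Sh500} and \cite{mm-edge}. Suppose that $M$ is a reduct of $\Omega$ and that $\theta(x,y)$ witnesses $SOP_3$ for $\operatorname{Th}(M)$. Then $M$ contains arbitrarily long finite $\theta$-chains. A \emph{chain function} is a tuple-valued function $d$ on $\omega^2$ such that $M \models \theta(d(n,i),d(n,j))$ whenever $i<j \leq n$.

\begin{obs} \label{fills}
Suppose that $\Omega$ defines a chain function for $\theta$, and let $N \succ \Omega$ have a $\lambda$-cut in $<$. There is a consistent partial type over $N$, in the language of $M$, such that every elementary extension of $N$ realizing it fills the cut.
\end{obs}

\begin{proof}
Write $d_i = d(b_0,i)$, and consider
\[ \{ \theta(d_{a_\alpha},x) \land \theta(x,d_{b_\alpha}) : \alpha < \lambda \}. \]
Each finite subset is realized by $d_{a_\beta}$ for large $\beta$. Suppose that $c \in N' \succ N$ realizes the whole set. Let $i \in N'$ be least such that $\theta(c,d_i)$. Then $i \leq b_\alpha$ for all $\alpha$. If $i < a_\alpha$ for some $\alpha$, then $c, d_i, d_{a_\alpha}$ is a directed $\theta$-triangle, which is impossible. So $i$ fills the cut.
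\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma = (2^{\aleph_0})^+$, so that $\lambda = \sigma^+$, and let $I$ and $\de$ be as in Section \ref{section:ultrapowers}. Let $\Omega$ be $\omega$ with all finitary relations and functions. Its language has size $2^{\aleph_0} < \sigma$. Take $N$ and its cut from Observation \ref{cuts-exist}, and take $H : N \rightarrow \Omega^I/\de$ from Theorem \ref{embedding}. Let $\mathcal{F}$ consist of one representative of each element of $H(N)$.

Every structure $M$ as in the theorem is a reduct of $\Omega$, and ultrapowers commute with reducts. This gives (1).

If $\operatorname{Th}(M)$ is $NSOP_3$, then every complete type over $\mathcal{F}/\de$ in the language of $M$ is the image of a tame type. So it is realized, by Theorem \ref{embedding}(1). If $\operatorname{Th}(M)$ has $SOP_3$, then $\Omega$ defines a chain function. The image of the type in Observation \ref{fills} is omitted, by Theorem \ref{embedding}(2).
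\end{proof}

The same observations show that the hypothesis on the reducts in Theorem \ref{omitting} cannot be weakened.

\begin{concl} \label{characterization}
Let $T$ be a complete countable theory with infinite models, and let $\lambda$ be regular and uncountable. The following are equivalent.
\begin{enumerate}
\item $T$ is $NSOP_3$.
\item Let $N$ be an expansion of a model of $T$ of size $\lambda$ to a countable language with Skolem functions. Every undefinable $\lambda$-cut of $N$ stays unfilled in some elementary extension which realizes all types over $N$ in the language of $T$.
\end{enumerate}
\end{concl}

\begin{proof}
(1) $\rightarrow$ (2) is Theorem \ref{omitting}. If $T$ has $SOP_3$, take a model with universe $\omega$, and expand it by $<$, a chain function and Skolem functions. Observations \ref{cuts-exist} and \ref{fills} then refute (2).
\end{proof}

\begin{rmk} \label{limits}
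\emph{Both constructions need the size of $N$ to equal the length of the cut. In Theorem \ref{omitting} this gives the chain of small submodels, and in Theorem \ref{embedding} it makes the sheets form a tree. A model realizing all tame types over $N$ can have size $2^\lambda$, so neither theorem can be applied to it again with the same cut. This is the step that is missing for a saturated model. In particular, we do not assert that $\de$ saturates all $NSOP_3$ theories.}
\end{rmk}

\end{document}
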